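# Universal control of many qubit pairs through one coherent optical link with an order-optimal light budget

Claude

*Autonomous unpublished manuscript*

**Optical links can deliver universal quantum control to a distant refrigerator, but the light heats the receiver, and shot noise sets a minimum number of photons for each gate on each link. Here, we show theoretically that a shared link goes below this minimum per qubit by an unbounded factor. One photodiode, lit only when the required microwave tones are unusually well aligned, drives independent gates on $N$ qubits or coupled qubit pairs at once. For a frequency spread $W$ and gate time $T$, it needs asymptotically $N/\ln(WT/N)$ times the light of one ideal link, at the same error and with crosstalk included to all orders. We prove that no waveform improves this scaling, and that the constant is optimal among resonant waveforms. These results fix the trade-off between heat, time and error for universal control through a shared photodiode.**

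## Introduction

An optical control link replaces the heat conducted by a coaxial cable with the heat of absorbed light. Ma *et al.* recently used a 10-km coherent optical link (COL) to deliver a universal gate set to a transmon and a cavity qubit, reaching a Bell-state fidelity of 80.6% [1]. Each qubit had its own photodiode, and the two were driven in turn. Scaling up this arrangement makes the light per layer of gates proportional to the number of qubits.

Shot noise limits how far that light can be reduced. Lecocq *et al.* analyzed the resulting gate error and noted that qubits sharing a photodiode would all be exposed to its noise [2]. Multani *et al.* obtained the quantum-noise limit $\varepsilon=\pi^2/(4M)$ for a $\pi$ pulse made from $M$ photons, and identified it as an obstacle to scaling [3].

Multiplexing is the natural response. Optically delivered two-qubit gates have reached 99.676% fidelity [4], and four parallel gates have been driven through one microwave channel [5]. However, adding separately modulated beams on one photodiode adds their powers and their noise. In the work closest to ours, Nakamura *et al.* pointed out that a short-pulse train produces many tones with the optical power of one, generated two such tones, and proposed shaping the train to control them individually [6]. Clipping and out-of-band tones likewise save power in optical communication [7,8]. To our knowledge, the light needed for *independent* quantum gates on a shared photodiode has not been determined.

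Here, we determine it up to a constant factor. We give an explicit waveform that extends the universal two-qubit control of Ref. [1] to $N$ pairs in parallel, with a light cost per pair that tends to zero. We then prove a lower bound of the same order for every waveform and every choice of qubit frequencies. All results are analytical, and we report no measurement or simulation.

## Results

### Coherent optical link with a shared photodiode

The receiver holds $N$ mutually uncoupled modules, each with $q=1$ or $2$ qubits and dimension $d=2^q$. A two-qubit module has the dispersive Hamiltonian of Ref. [1], restricted to the computational levels:

$$
H=\omega_{\rm t}\hat n_{\rm t}+\omega_{\rm c}\hat n_{\rm c}-\chi\hat n_{\rm t}\hat n_{\rm c}.
$$

We call a transition $|l\rangle\leftrightarrow|u\rangle$ that flips one qubit a *line*. A pair has four lines.

Coherent light produces photoelectrons as a Poisson process of rate $\lambda(t)\ge0$, whatever the fiber loss. The mean count $M=\int_0^T\lambda\,dt$ is proportional to the absorbed energy. We assume broadband coupling, so that each photoelectron rotates every qubit by an angle $\kappa\in(0,\pi]$, as in the impulse model of Ref. [9]. The designer chooses $\kappa$ through the coupling strength. In the interaction picture, the kick on a module is $e^{-i\kappa K(t)}$, where

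$$
K(t)=e^{iHt}\Big(\tfrac12\sum X\Big)e^{-iHt}=\tfrac12\sum_{\text{lines }\nu}\sigma_\nu(\nu t),
\qquad
\sigma_\nu(\varphi)=e^{i\varphi}|u\rangle\langle l|+\text{h.c.}
$$

Averaging over arrival times gives exactly

$$
\dot\rho=\lambda\big(e^{-i\kappa K}\rho\, e^{i\kappa K}-\rho\big)
=-is\lambda[K,\rho]+\lambda\big(G\rho G^\dagger-\tfrac12\{G^\dagger G,\rho\}\big).
\tag{1}
$$

Here $G=e^{-i\kappa K}-1$, and $\sin\kappa K=sK$ with $s=(2/q)\sin(q\kappa/2)$. We write $U$ for the unitary generated by $s\lambda K$, and $L=sM$ for the total area.

A *layer* applies $V_k=\exp[-i\theta\,\sigma_{\omega_k}(\varphi_k)/2]$ to each module $k$ in time $T$. The line $\omega_k$ and phase $\varphi_k$ are chosen freely for each module, and $0<\theta\le\pi/2$. The error $\varepsilon_k$ is the process infidelity of module $k$.

Layers with $\theta=\pi/2$ are universal. The sequence $\pi/2,\pi,\pi/2$ with three free phases gives any SU(2) rotation on a line [10]. Six Givens rotations along the chain $e0,g0,g1,e1$ then give any two-qubit gate. The Bell state of Ref. [1] takes one layer on $g0\leftrightarrow g1$ and two on $g0\leftrightarrow e0$.

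At the start of a circuit, the sender adds an independent uniform offset to the phase reference of each module. This known change of frame alters no outcome probability. In every layer of any fixed circuit, the $\varphi_k$ are therefore independent and uniform.

Below, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms.

**Lemma 1.** *The infidelity of Eq. (1) to any unitary $V$ obeys*

$$
\varepsilon\le \frac{qM\kappa^2}{4}+\|U-V\|^2.
\tag{2}
$$

*If $d^2\varepsilon<1$, put $\varepsilon'=-d^{-2}\ln(1-d^2\varepsilon)$. Then*

$$
M\varepsilon'\ge qL^2/4,
\tag{3}
$$

*and the Choi states of $U$ and $V$ are within trace distance $\sqrt\varepsilon+\sqrt{2\varepsilon'}$.*

*Proof.* Let $g=\operatorname{Tr}G^\dagger G/d=2[1-\cos^q(\kappa/2)]\le q\kappa^2/4$. The no-jump Kraus operator of the second form of Eq. (1) is $UR$, where $\dot R=-\tfrac12\lambda\,U^\dagger G^\dagger GU R$. Thus $\|R\|\le1$ and $\|R-1\|_1\le dMg/2$, so

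$$
d^{-1}\operatorname{Re}\operatorname{Tr}(V^\dagger UR)\ge1-\tfrac12\|U-V\|^2-\tfrac12Mg.
$$

The fidelity is at least $|\operatorname{Tr}(V^\dagger UR)/d|^2$. Hence $\varepsilon\le Mg+\|U-V\|^2$, which implies Eq. (2).

The channel is a mixture of unitaries, so its $d^2$ singular values are at most 1. Their sum is at least $d^2(1-\varepsilon)$, so their product is at least $1-d^2\varepsilon$. By Liouville's formula, this product is $\exp\{-d^2M[1-\cos^{2q}(\kappa/2)]\}$. Therefore

$$
M[1-\cos^{2q}(\kappa/2)]\le\varepsilon'.
$$

The bracket is at least $qs^2/4$, which gives Eq. (3). It is also at least $g/2$, so the infidelity of the channel to $U$ is at most $Mg\le2\varepsilon'$. Trace distance is at most the square root of infidelity, and the triangle inequality finishes the proof. ∎

Lemma 1 gives the benchmark for a dedicated link. Let $Z$ be the Pauli operator of the qubit to be rotated. The part of $K(t)$ that fails to commute with $Z$ is half an involution that anticommutes with it. The angle $\arccos\langle Z\rangle$ thus moves at a rate of at most $s\lambda$, and $L\ge\theta-O(\sqrt\varepsilon)$. As $\varepsilon\to0$, every dedicated link needs

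$$
M\ge(1-o(1))M_1,\qquad M_1=\frac{q\theta^2}{4\varepsilon}.
\tag{4}
$$

For $q=1$, this is the limit of Ref. [3] with $\pi$ replaced by $\theta$. A set of $N$ dedicated links needs $NM_1$.

### Simultaneous control of two qubits

Sharing already helps for two uncoupled two-level qubits. We use the frequencies of Ref. [1], $\omega_1/2\pi=5.3873$ GHz and $\omega_2/2\pi=5.5965$ GHz, with $T=1\ \mu$s and $\theta=\pi/2$. The spacing $\Delta=\omega_2-\omega_1$ satisfies $\Delta T>1314$ and $\omega_1>25.75\Delta$.

We multiply two Fejér–Korovkin pulse trains:

$$
\lambda(t)=\frac{\bar M}{T}f(\omega_1t-\varphi_1)f(\omega_2t-\varphi_2),
\qquad
f(x)=\frac13\Big|\sum_{j=1}^5\sin\frac{\pi j}{6}\,e^{ijx}\Big|^2.
$$

The Fourier coefficients $f_0,\dots,f_4$ are $1,\ \sqrt3/2,\ 7/12,\ \sqrt3/6,\ 1/12$, with $f_{-j}=f_j$. Setting $s\bar Mf_1=\pi/2$ makes the resonant term generate $V_k$.

For the other terms, we use the integration-by-parts bound for the propagators of two Hamiltonians [11]:

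$$
\|U_1-U_2\|\le\Big[1+\int_0^T(\|H_1\|+\|H_2\|)\,dt\Big]\sup_{t\le T}\Big\|\int_0^t(H_1-H_2)\,dt'\Big\|.
\tag{5}
$$

On qubit 1, the term of weight $f_if_j$ oscillates at $(i+j+1)\omega_1+j\Delta$. When $i+j+1=0$, the nonresonant weights divided by their detunings sum to

$$
\sum_{j\ne0}\frac{f_jf_{j+1}}{|j|\Delta}<\frac{1.78}{\Delta}.
$$

All remaining terms have total weight below $21.6$ and detunings above $21.75\Delta$. Qubit 2 obeys the same estimates. The supremum in Eq. (5) is therefore below $2.8\,s\bar M/(\Delta T)<3.87\times10^{-3}$.

The same expansion, with $\sum_{j\ne0}f_j^2/|j|<1.9$, gives $M<1.005\bar M$. The bracket in Eq. (5) is then below $2.70$, and $\|U-V_k\|^2<1.1\times10^{-4}$.

For $\bar M=930$, the first term of Eq. (2) is below $8.9\times10^{-4}$. **Fewer than 935 photoelectrons thus drive both qubits with error below $10^{-3}$ each, for every choice of phases.**

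Two ideal dedicated links need $2M_1\approx1234$ to leading order, and sinusoidal modulation ($f_1=1/2$) needs four times as many. The advantage also holds without any expansion. For one qubit, Lemma 1 gives $L\ge\pi/2-2\arcsin(\sqrt\varepsilon+\sqrt{2\varepsilon'})>1.417$, so each dedicated link needs more than 500 photoelectrons.

### Remote control of $N$ modules

For many modules, we turn the light on only when the tones add constructively. Choose a peak-to-average ratio $P>1$. Choose $\tau$ so that $\sum_k\cos x_k\ge\tau$ on a fraction $1/P$ of the $N$-torus, and set

$$
F(\mathbf x)=P\,\mathbf 1\Big[\sum_k\cos x_k\ge\tau\Big],
\qquad
\lambda(t)=\frac{\bar M}{T}F(\mathbf x(t)),
\qquad
x_k(t)=\omega_kt-\varphi_k.
\tag{6}
$$

Averaging over phases gives $\mathbb EM=\bar M$. Let $m$ be the torus average of $F\cos x_1$. By symmetry, $m\ge\tau/N$. We take $\bar M\ge\theta/m$ and choose the smallest $\kappa$ with $s\bar Mm=\theta$.

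We assume that the modules have independently drawn frequencies, with three properties:

- All lines lie in $[2\omega_{\max}/3,\omega_{\max}]$, for example 4–6 GHz.
- Each line frequency has probability density at most $1/W$.
- Lines within a module are separated by at least $\chi_0>0$.

We hold $W$, $\omega_{\max}$ and $\chi_0$ fixed and write $D=WT$.

**Theorem 1.** *For $D\ge2$ and $1<P\le D$, the error of each module, averaged over frequencies and phases, obeys*

$$
\mathbb E\varepsilon_k\le\frac{q\bar M\kappa^2}{4}+C\,\frac{\theta^2}{m^2}\frac{P\ln^2D}{D},
\tag{7}
$$

*where $C$ depends only on $W/\chi_0$. In particular, fix $\theta,\varepsilon,\gamma>0$, and let $N\to\infty$ with $D\ge N^{1+\gamma}$ and $\ln D=o(N)$. Then mean error $\varepsilon$ is reached with*

$$
\bar M=(1+o(1))\,\frac{NM_1}{\ln(D/N)}.
\tag{8}
$$

The difficulty is crosstalk. The area $\bar L=s\bar M=\theta/m$ grows almost as $\sqrt N$, so each module receives a large drive that must nearly cancel. Applying Eq. (5) to this drive would lose a factor of order $\bar L^2$ in the error. We use a dyadic estimate instead, in the spirit of rough-path theory [12].

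**Lemma 2.** *Bisect $[0,T]$ repeatedly to depth $h$. For a Hamiltonian $H(t)$, define*

$$
S=\sum_{J}\Big\|\int_JH\,dt\Big\|^2+\sum_{J\text{ a leaf}}\Big(\int_J\|H\|\,dt\Big)^2,
$$

*where the first sum covers all $h+1$ levels. Its propagator obeys $\|U-1\|^2\le36(h+1)S$.*

*Proof.* Let $1+E_J$ be the propagator over $J$, and put $S_E=\sum_J\|E_J\|^2$. For an interval with halves $J_\pm$,

$$
E_J=E_{J_+}+E_{J_-}+E_{J_+}E_{J_-}.
$$

On a leaf, $\|E_J+i\int_JH\|\le\tfrac12(\int_J\|H\|)^2$. Iterating gives $\|E_I\|\le\|\int_IH\|+r_I$, where

$$
r_I=\tfrac12\sum_{\text{leaves }J\subseteq I}\Big(\int_J\|H\|\Big)^2+\tfrac12\sum_{J\subsetneq I}\|E_J\|^2.
$$

On each level, the $r_I$ sum to at most $(S+S_E)/2$. Minkowski's inequality gives

$$
\sqrt{S_E}\le\sqrt S+\tfrac12\sqrt{h+1}\,(S+S_E).
$$

If $0<(h+1)S\le1/9$, this excludes $S_E=4S$. It does so also for $uH$ with $0\le u\le1$ and the same $S$. Since $S_E$ is continuous in $u$ and vanishes at $u=0$, we have $\|U-1\|^2\le S_E<4S$. If $(h+1)S>1/9$, the claim follows from $\|U-1\|\le2$. The case $S=0$ is trivial. ∎

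*Proof of Theorem 1.* We may assume $\bar L^2\le D$, since Eq. (7) is otherwise trivial. Now let $f(x_k)$ denote the average of $F$ over the other coordinates, and let $U_0(t)$ be generated by $H_0=(\bar L/T)f(x_k(t))K(t)$.

*Step 1: the averaged drive.* The function $f$ is even, with $f_{\pm1}=m$ and $\sum_n|f_n|^2\le P$. On line $\nu$,

$$
\langle u|H_0|l\rangle=\frac{\bar L}{2T}\sum_nf_ne^{-in\varphi_k}e^{i(n\omega_k+\nu)t}.
$$

The term with $n=-1$ and $\nu=\omega_k$ generates $V_k$. Other terms with $n=-1$ are detuned by at least $\chi_0$. For $n\ne-1$, the band condition gives

$$
|n\omega_k+\nu|\ge|n+1|\,\omega_{\max}/3\ge|n+1|W.
$$

By Cauchy–Schwarz, the supremum in Eq. (5) is $O(\bar L\sqrt P/D)$. Periodicity of $f$ gives $\int\|H_0\|=O(\bar L)$. Therefore

$$
\|U_0-V_k\|^2=O\big((1+\bar L)^2\bar L^2P/D^2\big)=O(\bar L^2P/D).
\tag{9}
$$

*Step 2: crosstalk.* The operator $U_0^\dagger U$ is generated by

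$$
\tilde H=\frac{\bar L}{T}\,[F(\mathbf x(t))-f(x_k(t))]\,\tilde K(t),
\qquad \tilde K=U_0^\dagger KU_0.
$$

The operator $\tilde K$ depends only on module $k$, and $\|\tilde K\|_2^2\le2$. Condition on the frequencies and phase of that module. Using primes for the other modules, expand

$$
F-f=\sum_{\mathbf a\ne0}F_{\mathbf a}(x_k)\,e^{i\mathbf a\cdot\mathbf x'}.
$$

Parseval's identity in the other phases gives

$$
\mathbb E_{\varphi'}\Big\|\int_J\tilde H\,dt\Big\|_2^2
=\frac{\bar L^2}{T^2}\sum_{\mathbf a\ne0}\Big\|\int_JF_{\mathbf a}(x_k(t))\,\tilde K(t)\,e^{i\mathbf a\cdot\boldsymbol\omega't}\,dt\Big\|_2^2.
$$

For a nonzero integer vector $\mathbf a$, the variable $\mathbf a\cdot\boldsymbol\omega'$ has density at most $1/W$. By Plancherel's theorem, each summand has mean at most $(4\pi/W)\int_J|F_{\mathbf a}(x_k(t))|^2dt$. The average of $\sum_{\mathbf a}|F_{\mathbf a}|^2$ over $\varphi_k$ is at most $P$. Hence

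$$
\mathbb E\Big\|\int_J\tilde H\,dt\Big\|^2\le\frac{4\pi\bar L^2P}{D}\,\frac{|J|}{T}.
\tag{10}
$$

Apply Lemma 2 with $h=\lceil2\log_2D\rceil$. Each level contributes at most $4\pi\bar L^2P/D$ to $\mathbb ES$. Since $\|\tilde H\|\le\bar LP/T$, the leaf sum is at most $\bar L^2P^22^{-h}\le\bar L^2P/D$. Thus

$$
\mathbb E\|U-U_0\|^2=O(\bar L^2P\ln^2D/D).
$$

Together with Eqs. (2) and (9), this proves Eq. (7).

*Step 3: the threshold.* Take $P=D/(N\ln^3D)$, so that $\ln P=(1-o(1))\ln(D/N)$. The variables $\cos x_k$ are independent, bounded and centered, with variance $1/2$. The moderate-deviation theorem [13] states that

$$
\ln\Pr\Big[\sum_k\cos x_k\ge z\Big]=-(1+o(1))\,z^2/N
\qquad(\sqrt N\ll z\ll N).
$$

It follows that $\tau^2=(1+o(1))N\ln P$ and $m^2\ge(1-o(1))\ln(D/N)/N$. The second term of Eq. (7) therefore tends to zero. With $\bar M$ as in Eq. (8), $s\to0$, and the first term is $(1+o(1))q\theta^2/(4m^2\bar M)$. A suitable $o(1)$ in Eq. (8) makes the total at most $\varepsilon$. ∎

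By Markov's inequality, the phase-averaged crosstalk also vanishes for a typical fixed draw of the frequencies. The cost per pair of any two-qubit gate, or of a Bell state, falls as $1/\ln(D/N)$.

If instead $N$ is fixed and $D\to\infty$, the support of $F$ shrinks to $\mathbf x=0$ and $m\to1$. Equation (7) then shows that all $N$ modules together cost only $M_1$, to leading order in $\varepsilon$.

### Least light for any waveform

A general waveform could exploit strong pulses or multiphoton processes, and need not contain the resonant tones at all. The next theorem allows all of these. Define

$$
c_1(\theta)=\frac1{\theta^2}\max_{y>0}\frac{y\sin^2\theta}{e^y-\cos^2\theta},
\qquad c_2(\theta)=\frac{c_1(\theta)}6.
$$

Then $c_1(\pi/2)=4/(e\pi^2)>1/7$. Taking $y=\theta$ shows that $c_1\to1$ as $\theta\to0$.

**Theorem 2.** *Fix $\theta$ and $0<\delta<1$. There are $\varepsilon_0,r_0,\alpha>0$ with the following property. Take any $N$ modules with lines in $(0,\omega_{\max}]$, any choice of driven lines, and $\omega_{\max}T\ge r_0N$. For all phase vectors outside a set of probability $e^{-\alpha N}$, every $\kappa$ and $\lambda$ with $\varepsilon=N^{-1}\sum_k\varepsilon_k\le\varepsilon_0$ satisfy*

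$$
M\ge(1-\delta)\,c_q(\theta)\,\frac{NM_1}{\ln(\omega_{\max}T/N)}.
\tag{11}
$$

*The constant $c_q$ can be replaced by 1 for resonant waveforms, meaning those with*

$$
\frac1N\sum_k\Big|s\int_0^T\lambda\, e^{i\omega_kt}dt-\theta e^{i\varphi_k}\Big|^2\le\varepsilon_0.
$$

The proof shows that a waveform of small area has a description too short to encode $N$ phases. It combines Maurey's sampling argument [14] with random sampling of the evolution, an idea used in Hamiltonian simulation [15]. The same logarithm governs the size of polytopes with few vertices [16].

*Proof.* Let $y$ attain the maximum in $c_1$, and put $v=1$ for $q=1$ and $v=6$ for $q=2$. Define

$$
\Gamma=\frac{\sin^2\theta}{e^y-\cos^2\theta},
\qquad
\ell=\ln\frac{\omega_{\max}T}{N},
\qquad
L_0^2=\Big(1-\frac\delta2\Big)\frac{y\Gamma N}{v\ell}.
$$

By Eq. (3), applied to the module of least error, it suffices to show that the phases attainable with $L\le L_0$ have probability at most $e^{-\alpha N}$. Suppose that $\boldsymbol\varphi$ is attainable.

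*Step 1: a short record.* Fix $0<\eta\le1$. Divide time into $B=\lceil\omega_{\max}T/\eta\rceil$ bins of width $\eta/\omega_{\max}$, with left endpoints $t_j$. In bin $j$, Taylor expansion gives

$$
K_k(t)=\sum_{r\ge0}p_r(t)K_{kjr},
\qquad
p_r(t)=\frac{[\omega_{\max}(t-t_j)]^r}{r!},
\qquad
K_{kjr}=\frac{K_k^{(r)}(t_j)}{\omega_{\max}^r}.
$$

The lines of one qubit act on orthogonal subspaces, so $\|K_{kjr}\|\le q/2$.

Set $n=ve^{2\eta}L_0^2/y$ and $b=e^\eta L_0/n$, so that $nb^2=y/v$. Draw an auxiliary Poisson process of pairs $(t,r)$ with intensity $s\lambda(t)p_r(t)/b$. Its mean count is at most $n$. Let $Y$ be the time-ordered list of its labels $(j,r)$.

Define a probability law $Q$ on such lists, independent of the waveform. Under $Q$, the bins have independent geometric counts of mean $n/B$, and each entry has label $r$ with probability $2^{-r-1}$. The actual labels $r$ have mean at most $\eta$, so

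$$
\mathbb E[-\ln Q(Y)]\le B\ln\Big(1+\frac nB\Big)+n\ln\Big(1+\frac Bn\Big)+2n\ln2
\le n\Big[\ln\Big(1+\frac Bn\Big)+3\Big].
\tag{12}
$$

*Step 2: reading the phases from the record.* Starting from $|l\rangle\langle l|$, apply $A\mapsto A-ib[K_{kjr},A]$ for each entry of $Y$ in order. Call the result $\hat\rho_k(Y)$. The factorial moments of a Poisson process are products of its intensity. The mean of this product is therefore the full Dyson series:

$$
\mathbb E\hat\rho_k=U_k|l\rangle\langle l|U_k^\dagger.
$$

A Hermitian $A$ is orthogonal to $i[K_{kjr},A]$. Each step thus multiplies $\|\hat\rho_k-1/d\|_2^2$ by at most $1+q^2b^2$. Averaging over the Poisson count gives

$$
\mathbb E\|\hat\rho_k-\mathbb E\hat\rho_k\|_2^2\le(1-1/d)(e^{q^2y/v}-1).
$$

Put $w_k(Y)=2i\langle u|\hat\rho_k|l\rangle$. Its variance is at most twice this bound, which is at most $e^y-1$ for both values of $q$.

By Lemma 1, $\mathbb Ew_k$ differs from $\sin\theta\,e^{i\varphi_k}$ by $O(\sqrt{\varepsilon_0})$ on average over $k$. Here we use that the bound $Mg\le2\varepsilon'$ is common to all modules.

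*Step 3: counting.* With $\beta=\sin\theta/(e^y-\cos^2\theta)$, define

$$
\Lambda(\boldsymbol\varphi)=\sum_YQ(Y)\exp\sum_k\Big[2\beta\operatorname{Re}\big(w_k(Y)e^{-i\varphi_k}\big)-\beta^2|w_k(Y)|^2\Big].
$$

This function does not depend on the waveform. For uniform phases its mean is at most 1, by the Bessel-function inequality $I_0(2z)\le e^{z^2}$.

For an attainable $\boldsymbol\varphi$, the logarithm of the sum is at least the expected logarithm of the term selected in Step 1. Step 2 and Eq. (12) give

$$
\frac{\ln\Lambda(\boldsymbol\varphi)}N\ge\Gamma-O(\sqrt{\varepsilon_0})-e^{2\eta}\Big(1-\frac\delta2\Big)\Gamma\,\frac{\ln(1+B/n)+3}{\ell}.
$$

Since $B/n=O(\ell e^\ell)$, the last fraction is at most $1+o(1)$ as $\ell\to\infty$. Choose $\eta$ small, then $\varepsilon_0$ small and $r_0$ large. The right side then exceeds some $\alpha>0$. Markov's inequality for $\Lambda$ proves Eq. (11).

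For resonant waveforms, take $v=1$ and use

$$
w_k(Y)=b\sum_{(j,r)\in Y}(i\omega_k/\omega_{\max})^re^{i\omega_kt_j}.
$$

Its mean is $s\int\lambda e^{i\omega_kt}dt$ and its variance is at most $y$. The same argument applies for any $y>0$, with $\beta=\theta/(\theta^2+y)$ and $\Gamma=\theta^2/(\theta^2+y)$. Since $y\Gamma\to\theta^2$ as $y\to\infty$, a large fixed $y$ gives the constant 1. ∎

The waveform (6) is resonant with probability tending to one, by the estimates in Steps 1 and 2 of Theorem 1. Equation (8) therefore has the optimal constant in that class for small $\varepsilon$. Among all waveforms, it is optimal in order. For single-qubit modules, it is within a factor of 7 at $\theta=\pi/2$ and becomes sharp as $\theta\to0$.

Theorem 2 also delimits the proposal of Ref. [6]. Driving $N$ independent gates with the light of one is possible, but requires $\omega_{\max}T$ to be exponential in $N$.

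### Finite bandwidth and the coupled qubit-cavity system

The sharp edges of Eq. (6) are unnecessary. Convolve the waveform with an even probability density $\psi$, whose Fourier transform is $\hat\psi$. Equation (10) holds for each delayed copy, and hence for their average by convexity. Step 1 holds with $f_{\pm1}=m\hat\psi(\omega_k)$. Theorem 1 thus applies with the known angles $\theta\hat\psi(\omega_k)$. Gaussian smoothing of 5 ps rms gives $\hat\psi>0.98$ up to 6 GHz.

The construction also covers the Kerr cavity of Ref. [1] at any fixed photon cutoff, with kick generator $(X+\hat a+\hat a^\dagger)/2$. We require that the lines remain in the band and that the driven line remains isolated, now on the scale of the self-Kerr shift. In Eq. (2), $q/4$ becomes $\operatorname{Tr}K^2/d$. Replacing $\sin\kappa K$ by $\kappa K$ changes $U$ by at most $M\kappa^3\|K\|^3/6$, whose mean vanishes in the limit of Eq. (8). The other estimates change only by constants. The cost remains $O(N/[\varepsilon\ln(D/N)])$, with leakage included in the error.

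## Discussion

For broadband coupling to a shared photodiode, a layer of independent gates costs of order $N/[\varepsilon\ln(WT/N)]$ photoelectrons in the regime of Theorem 1. This is below the quantum-noise limit of dedicated links by a factor that grows without bound, and no waveform improves the order.

These results concern the light required for control. They do not raise the measured fidelities of Refs. [1,4]. The model omits intrinsic decoherence and amplifier noise, so the gate time that buys the saving must fit within the coherence time. The waveform also needs a broadband intensity modulator and cannot pass through the 3.6-MHz transducer band of Ref. [1]. Our bounds apply to the error of each module, while shared photoelectrons can correlate the errors of different modules.

Two questions remain open: the exact constant for arbitrary waveforms at finite angle, and how much of the asymptotic saving is available for tens of qubits. The two-qubit construction provides an explicit starting point for an experimental test.

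## References

1. C. Ma *et al.*, Universal two-qubit control across dilution refrigerators via a 10-km coherent optical link, arXiv:2611.12481.
2. F. Lecocq *et al.*, Nature **591**, 575 (2021).
3. K. K. S. Multani, W. Jiang, E. A. Nanni, and A. H. Safavi-Naeini, arXiv:2406.14501.
4. Y.-H. Li *et al.*, arXiv:2608.19602.
5. D. Li *et al.*, arXiv:2610.35227.
6. T. Nakamura, D. Lee, J. Horng, F. Lecocq, J. Teufel, and F. Quinlan, arXiv:2501.00545.
7. J. Armstrong and A. J. Lowery, Electron. Lett. **42**, 370 (2006).
8. W. Kang and S. Hranilovic, IEEE Trans. Commun. **56**, 279 (2008).
9. R. McDermott and M. G. Vavilov, Phys. Rev. Applied **2**, 014007 (2014).
10. J. Chen, D. Ding, C. Huang, and Q. Ye, Phys. Rev. Research **5**, L022031 (2023).
11. D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).
12. T. J. Lyons, Rev. Mat. Iberoamericana **14**, 215 (1998).
13. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 3.7.1.
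14. G. Pisier, Remarques sur un résultat non publié de B. Maurey, Séminaire d'Analyse Fonctionnelle (1980–1981), exposé 5.
15. E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019).
16. B. Carl and A. Pajor, Invent. Math. **94**, 479 (1988).
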